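\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Conservative flows transverse to finite depth foliations]{Conservative flows with few closed orbits transverse to finite depth foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume preserving flows transverse to a depth one foliation obtained by shearing a fibration of a closed $3$-manifold over the circle. If the fibers have genus $\geq 2$ and the monodromy has infinite order, we prove that one of these flows has finitely many closed orbits exactly when the junctures of the foliation do not connect. We deduce that every fibration with fibers of genus $\geq 2$ is a $C^\infty$ limit of depth two foliations that are transverse to volume preserving $C^1$ flows without closed orbits. In particular, the volume preserving Seifert conjecture fails among flows transverse to finite depth foliations of hyperbolic manifolds.
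\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected oriented $3$-manifold and $\F$ a smooth cooriented foliation of $M$ by surfaces. By a \emph{flow} we mean the flow of a nowhere vanishing vector field of class $C^1$, and we call it \emph{conservative} if it preserves a smooth volume form. Sullivan \cite{Su} showed that $\F$ is taut if and only if it is transverse to a conservative flow. How few closed orbits can such a flow have?

There may be none. An irrational linear flow on $\T^3$ is transverse to a fibration by tori, and the horocycle flow of a closed hyperbolic surface is transverse to one of the weak foliations of the geodesic flow. Both examples live on Seifert manifolds. On hyperbolic manifolds, the basic taut foliations are the fibrations over the circle and, more generally, the foliations of finite depth \cite{Ga}. Recall that a compact leaf has depth $0$, and that a leaf $L$ has depth $k$ if $\overline L\setminus L$ consists of leaves of depth $<k$, one of which has depth $k-1$.

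Closed orbits can be avoided if one of our two requirements is dropped. Without transversality, the counterexamples of Schweitzer \cite{Sc} and K.~Kuperberg \cite{KK} to the Seifert conjecture were followed by those of G.~Kuperberg \cite{GK}, who built a conservative $C^1$ flow without closed orbits on every closed $3$-manifold. Without conservativity, Buckminster and Rosevear \cite{BR} recently determined which $C^2$ finite depth foliations of atoroidal manifolds force every transverse flow to have a closed orbit, and built $C^1$ transverse flows without closed orbits for all the others. They bring up the use of volume preserving plugs in this setting, but their construction is dissipative: it starts from a flow whose chain recurrent set has dimension one.

We are concerned with whether the two requirements together bring the closed orbits back. There is a reason to expect so. Suppose that a compact leaf is a fiber with pseudo-Anosov monodromy. For a conservative transverse flow, almost every orbit that starts on this fiber returns to it forever, and a volume preserving plug can only trap a set of measure zero. We will see nevertheless that the monodromy can be undone on a set of full measure.

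\subsection{The case of a fibration}

A flow transverse to a fibration over the circle is a suspension, and if it is conservative then its return map has no wandering point. The following result is part of \cite[Theorem 1.3]{LC}. When the mapping class has a pseudo-Anosov component it goes back to Thurston's theory \cite{Th} and needs no recurrence assumption.

\begin{theorem}[Le Calvez]\label{th:LC}
Consider an orientation preserving homeomorphism, with no wandering point, of a closed orientable surface of genus $\geq 2$. If none of its positive powers is isotopic to the identity, then the periods of its periodic points are unbounded.
\end{theorem}

So, if the fibers have genus $\geq 2$ and the monodromy has infinite order, every conservative transverse flow has infinitely many closed orbits.

\subsection{The case of depth one}

The components of the complement of the compact leaves of $\F$ will be called \emph{regions}.

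\begin{definition*}
The foliation $\F$ is a \emph{sheared fibration} if:
\begin{itemize}
\item it has finitely many compact leaves, and at least one;
\item every compact leaf is a cross-section of some smooth flow $X_0$ positively transverse to $\F$, so that $X_0$ identifies the completion of each region with a foliated product $S\times[0,1]$;
\item the holonomy group of each of these products is generated by a diffeomorphism of $[0,1]$ with no fixed point in $(0,1)$.
\end{itemize}
\end{definition*}

The compact leaves are then fibers of a fibration of $M$, and we can speak of the \emph{genus} and of the \emph{monodromy} of $\F$. On a region $V$ the foliation is itself a fibration over the circle, with connected non compact fibers. It therefore defines a primitive class $j(V)\in H^1(V,\Z)$, the \emph{juncture class}. A compact leaf $S$ receives in this way two classes $j^-(S),j^+(S)\in H^1(S,\Z)$, from the regions lying just below and just above it. Following \cite{BR}, where the sign convention is different, we say that the \emph{junctures connect} if $j^-(S)=j^+(S)$ for every compact leaf $S$.

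Here is an example. Cut a surface bundle along a fiber to get $S\times[0,1]$, let $\beta$ be a closed $1$-form on $S$ whose class is integral and primitive, and let $\kappa:[0,1]\to\R$ be smooth, flat at $0$ and $1$, positive on $(0,1/2)$ and negative on $(1/2,1)$. The equation
\begin{equation}\label{eq:example}
dt+\kappa(t)\beta=0
\end{equation}
defines a sheared fibration with two compact leaves. Its junctures do not connect, because the classes at $S\times\{1/2\}$ are $[\beta]$ and $-[\beta]$. It tends to the fibration in the $C^\infty$ topology when $\kappa$ tends to $0$.

\begin{theorem}\label{th:one}
Let $\F$ be a sheared fibration of genus $\geq 2$ whose monodromy has infinite order. Exactly one of the following holds:
\begin{enumerate}
\item The junctures connect, and every conservative flow transverse to $\F$ has infinitely many closed orbits.
\item The junctures do not connect, and $\F$ is transverse to a conservative $C^\infty$ flow with finitely many closed orbits.
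\end{enumerate}
\end{theorem}

\begin{remark*}
A $C^\infty$ flow on $M$ with positive topological entropy has infinitely many closed orbits \cite{LS}. So the flows in (2) have zero entropy, even when the compact leaves are fibers with pseudo-Anosov monodromy. A single compact leaf is allowed: in that case (2) holds as soon as the monodromy moves the juncture class.
\end{remark*}

Theorem \ref{th:one} is the combination of two statements. The first one makes no assumption on the monodromy.

\begin{proposition}\label{prop:notconnect}
A sheared fibration of genus $\geq 2$ whose junctures do not connect is transverse to a conservative $C^\infty$ flow with finitely many closed orbits.
\end{proposition}

\begin{proposition}\label{prop:connect}
Let $\F$ be a sheared fibration of genus $\geq 2$ whose junctures connect. If a conservative flow transverse to $\F$ has finitely many closed orbits, then the monodromy of $\F$ has finite order.
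\end{proposition}

\subsection{The case of depth two}

The remaining closed orbits can be removed at the cost of one more level of spiraling.

\begin{theorem}\label{th:two}
Every sheared fibration of genus $\geq 2$ whose junctures do not connect is a $C^\infty$ limit of smooth foliations of depth two, each of which is transverse to a conservative $C^1$ flow without closed orbits.
\end{theorem}

Applied to the foliations \eqref{eq:example}, this gives:

\begin{corollary}
Every fibration of $M$ over the circle with fibers of genus $\geq2$ is a $C^\infty$ limit of taut foliations of depth two that are transverse to conservative $C^1$ flows without closed orbits. In particular, such flows and foliations exist on every fibered hyperbolic $3$-manifold.
\end{corollary}

\subsection{Plan of the article}

Section \ref{s:prelim} introduces the local modifications of a flow that we use, called blocks, and tells when a block can be inserted transversally to the foliation. Proposition \ref{prop:notconnect} is proved in Section \ref{s:notconnect}, Proposition \ref{prop:connect} in Section \ref{s:connect} and Theorem \ref{th:two} in Section \ref{s:two}.

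Most of the work is in Section \ref{s:notconnect}. We put one block below a compact leaf and one above it, in such a way that the orbits which get through both are moved by a Dehn twist, although the topology of $M$ is unchanged. The juncture classes restrict the curves along which this can be done, and each twist changes the restrictions on the next one. We show that nested pairs of blocks still provide enough twists to turn any monodromy into a mapping class of order two.

Several ingredients come from earlier work. Cancelling a block with its mirror image is Wilson's idea \cite{W}. A plug that produces a Dehn twist was introduced by G.~Kuperberg \cite{GK} in order to perform surgeries, and the block of Section \ref{s:two} follows his volume preserving version of Schweitzer's plug. We give full constructions, because transversality requires control of the vertical component. The insertion of plugs along curves of attracting holonomy, and the creation of such curves by shearing, are taken from \cite{BR}. The observation that connecting junctures make every transverse flow a suspension is also in \cite{BR}.

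Two questions are not answered here. The flows of Proposition \ref{prop:notconnect} have closed orbits that miss the compact leaves, and we do not know whether a depth one foliation of a hyperbolic manifold can be transverse to a conservative $C^1$ flow with no closed orbit at all. Nor do we obtain $C^\infty$ flows in Theorem \ref{th:two}. Regularity is lost only in Proposition \ref{prop:denjoy}.

\section{Definitions, notations and preliminaries}\label{s:prelim}

\subsection{Conservative flows}

Fix a smooth volume form $\Omega$ on $M$. A nowhere vanishing closed $2$-form $\omega$ of class $C^k$, $k\geq1$, determines a conservative vector field $X$ of class $C^k$ by the formula $i_X\Omega=\omega$. Only the oriented orbits of a flow matter for us, so it will be enough to construct such forms.

A \emph{cross-section} of a flow is a closed transverse surface that meets every positive and every negative half orbit. If the return map of a smooth flow to a cross-section preserves an area form $\sigma$, then $\sigma$ extends along the orbits to a closed $2$-form whose kernel is tangent to the flow.

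\subsection{Coordinates in a region}

Let $\F$ be a sheared fibration, $X_0$ the flow in the definition, $S$ a compact leaf and $V$ the region just above (or just below) $S$. Following the orbits backward (or forward) defines a projection $p:V\to S$.

\begin{lemma}\label{l:coord}
There is a smooth function $u:V\to\R$, increasing along $X_0$, such that $(p,u):V\to S\times\R$ is a diffeomorphism and $\F$ is defined on $V$ by $du+\alpha=0$, where $\alpha$ is a closed $1$-form on $S$ that represents the juncture class.
\end{lemma}

\begin{proof}
The generator of the holonomy group, or its inverse, is smoothly conjugate on $(0,1)$ to the unit translation of $\R$. So, on the universal covering space of $V$, the leaves are the level sets of a function $y$ that increases from $-\infty$ to $+\infty$ along each orbit. The covering automorphism associated with a loop $\gamma$ adds an integer $j(\gamma)$ to $y$. The fibration of $V$ is given by $y$ modulo $1$, and $j$ is the juncture class. Let $\alpha$ represent $j$ and let $A$ be a primitive of its lift. Then $u=y-A$ descends to $V$.
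\end{proof}

\begin{lemma}\label{l:isotopy}
Every diffeomorphism of $S$ isotopic to the return map of $X_0$ is the return map of a smooth flow that is transverse to $\F$ and coincides with $X_0$, up to a change of speed, outside a compact subset of $V$.
\end{lemma}

\begin{proof}
Let $(Y_t)_{t\in\R}$ be a smooth family of vector fields on $S$, vanishing for $t\notin[0,1]$. For $\varepsilon>0$ small, $du+\alpha$ is positive on $\partial_u+\varepsilon Y_{\varepsilon u}$. Using this vector field on $V$ composes the return map with the time one map of $(Y_t)$, which can be any diffeomorphism isotopic to the identity.
\end{proof}

\subsection{Blocks}\label{ss:blocks}

Let $\Sigma$ be a compact oriented surface, possibly with boundary, with a smooth area form $\sigma$. A \emph{block} is a nowhere vanishing $C^1$ vector field $Z=h+v\,\partial_u$ on $\Sigma\times\R$, with $h$ tangent to the surfaces $\Sigma\times\{u\}$, such that:
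\begin{itemize}
\item $Z$ preserves the volume form $\sigma\wedge du$;
\item $v\geq 0$;
\item $Z=\partial_u$ outside a compact subset of $\mathrm{int}(\Sigma)\times\R$.
\end{itemize}
The compact set $\{v=0\}$ is the \emph{stagnation set}. It contains all the closed orbits of $Z$. For $p\in\Sigma$, consider the orbit that comes from $u=-\infty$ over $p$. If it goes to $u=+\infty$, it does so over a point that we denote $P_Z(p)$. Otherwise we say that $p$ is \emph{trapped}. The partially defined map $P_Z$ is the \emph{passage map}.

Given $j\in H^1(\Sigma,\R)$, the block is \emph{$j$-positive} if $j$ is represented by a smooth closed form $\alpha$ such that $\alpha(h)>0$ on the stagnation set. If the stagnation set is a single smooth closed orbit, projecting onto a simple closed curve $\gamma$, this just means that $j(\gamma)>0$.

The \emph{mirror image} of $Z$ is the block
$$\overline Z(p,u)=-h(p,-u)+v(p,-u)\,\partial_u .$$
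Its passage map is $P_Z^{-1}$, and it is $(-j)$-positive if $Z$ is $j$-positive. If $g$ is a diffeomorphism of $\Sigma$ that preserves $\sigma$, the image $g_*Z$ of $Z$ by $g\times\mathrm{Id}$ is a block with passage map $g\circ P_Z\circ g^{-1}$.

\begin{lemma}\label{l:insert}
Let $\alpha$ be a closed $1$-form on $\Sigma$, let $Z$ be an $[\alpha]$-positive block and let $I\subset\R$ be an open half line. There is a vector field $Z'$ on $\Sigma\times\R$, as smooth as $Z$, such that:
\begin{itemize}
\item $Z'$ preserves $\sigma\wedge du$ and equals $\partial_u$ outside a compact subset of $\mathrm{int}(\Sigma)\times I$;
\item the oriented orbits of $Z'$ are the images of those of $Z$ by a diffeomorphism that preserves each oriented line $\{p\}\times\R$;
\item $(du+\alpha)(Z')>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\alpha'=\alpha+d\phi$ with $\alpha'(h)>0$ on the stagnation set, and put $u'=u-\phi-R$, where $R$ is a constant. Then $du+\alpha=du'+\alpha'$ and $\sigma\wedge du=\sigma\wedge du'$. In the coordinates $(p,u')$, set
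$$Z'=\varepsilon\,h(p,\varepsilon u')+v(p,\varepsilon u')\,\partial_{u'} .$$
This field is divergence free, and its orbits are those of $Z$ stretched vertically. We have $(du'+\alpha')(Z')=v+\varepsilon\alpha'(h)$. This is positive on a fixed neighborhood of the stagnation set. Outside that neighborhood $v$ is bounded away from $0$ and $\alpha'(h)$ is bounded, so it is positive there too if $\varepsilon$ is small. It remains to choose $R$.
\end{proof}

Suppose that a closed $2$-form on $M$ equals $\sigma$ on an open set or a flow box identified with $\Sigma\times I$, and that the foliation is given there by $du+\alpha=0$. To \emph{insert} $Z$ is to replace $\sigma$ with $i_{Z'}(\sigma\wedge du)$. The new flow is still conservative and transverse to the foliation. The modification takes place in a compact set of the form $\{u_1\leq u'\leq u_2\}$, which we call the \emph{zone} of the block. By Lemma \ref{l:insert}, finitely many blocks can be inserted in disjoint zones, in any prescribed order.

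An orbit can enter a zone only through its bottom and leave it only through its top. Consequently, \emph{a closed orbit of the new flow is either a closed orbit of one of the blocks, or crosses every zone it meets from bottom to top, according to the passage map.}

\subsection{Dehn twists and homology}\label{ss:twists}

Let $S$ be a closed oriented surface of genus $\geq 2$. We write $x\cdot y$ for the intersection form on $H_1(S,\R)$, and $x^\vee\in H^1(S,\R)$ for the linear form $y\mapsto x\cdot y$. An oriented curve and its homology class are denoted by the same letter. The following facts can be found in \cite{FM}.
\begin{itemize}
\item The mapping class group is generated by the Dehn twists $T_\delta$ about finitely many non separating simple closed curves $\delta$.
\item The mapping class group acts transitively on primitive integral classes, and each primitive class of $H_1(S,\Z)$ is represented by a simple closed curve.
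\item One has $gT_\gamma g^{-1}=T_{g(\gamma)}$, and $T_\gamma^n$ acts on homology by $x\mapsto x\pm n(\gamma\cdot x)\gamma$, the sign depending only on conventions.
\end{itemize}
Every non empty open cone of $H_1(S,\R)$ contains primitive classes. Note also that, given a non zero class $a\in H^1(S,\Z)$, the generators can be chosen so that no $\delta^\vee$ is proportional to $a$. Indeed, the orbit of $a$ meets infinitely many lines, so it suffices to conjugate a given generating family by a suitable mapping class.

\subsection{A diffeomorphism with finitely many periodic points}

The next example is of the classical kind described in the introduction of \cite{LC}.

\begin{lemma}\label{l:example}
A closed oriented surface $S$ of genus $\geq2$ has an area form $\sigma$ and a $\sigma$-preserving diffeomorphism $f$ with finitely many periodic points, whose action $f_*$ on $H_1(S,\R)$ is an involution with two eigenspaces of dimension $\geq 2$.
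\end{lemma}

\begin{proof}
Write $S$ as a double cover of $\T^2$ branched over $-\chi(S)$ points, with covering involution $\tau$. The eigenspaces of $\tau_*$ have dimensions $2$ and $-\chi(S)$. Let $\sigma$ be a $\tau$-invariant area form and $\eta$ the pull back of $dx-\sqrt2\,dy$. The vector field $\xi$ defined by $i_\xi\sigma=\eta$ preserves $\sigma$, is invariant by $\tau$ and vanishes only at the branch points. Every other orbit projects to a path that moves monotonically along a line of irrational slope, so it is not closed. Let $\xi^t$ be the flow of $\xi$ and put $f=\tau\circ\xi^1$. Since $f^2=\xi^2$, the periodic points of $f$ are the branch points.
\end{proof}

\section{Junctures that do not connect}\label{s:notconnect}

This section contains the proof of Proposition \ref{prop:notconnect}. We fix a compact leaf $S$ at which the classes
$$a=j^-(S),\qquad b=j^+(S)$$
are distinct. Being primitive, they are either linearly independent or opposite. We denote by $\psi$ the mapping class of the return map of $X_0$ to $S$, and we take $\sigma$ and $f$ from Lemma \ref{l:example}.

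\begin{definition*}
A $\sigma$-preserving diffeomorphism $g$ of $S$ is \emph{realizable} if there are smooth blocks $A_1,\dots,A_n$ and $B_1,\dots,B_n$ over $S$, each with finitely many closed orbits, such that every $A_i$ is $a$-positive, every $B_i$ is $b$-positive, and the partially defined map
$$P_{B_n}\circ\dots\circ P_{B_1}\circ P_{A_1}\circ\dots\circ P_{A_n}$$
is a restriction of $g$. A mapping class is realizable if one of its representatives is.
\end{definition*}

The identity is realizable, with $n=0$. The main point is the following statement, whose proof occupies the rest of the section once its consequence has been drawn.

\begin{proposition}\label{prop:key}
There is a realizable mapping class $g$ such that $\psi g$ is represented by a $\sigma$-preserving diffeomorphism with finitely many periodic points.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:notconnect}]
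Keep the letter $g$ for a realizable representative of this class, and let $f'$ be the representative of $\psi g$ given by the proposition. The diffeomorphism $f'\circ g^{-1}$ preserves $\sigma$ and represents $\psi$. By Lemma \ref{l:isotopy}, it is the return map of a smooth flow transverse to $\F$ that has the same orbits as $X_0$ near $S$. Extend $\sigma$ along this flow to a closed $2$-form. On each side of $S$, close to $S$, this form equals $\sigma$ in the coordinates of Lemma \ref{l:coord}.

Insert the blocks $A_n,\dots,A_1$ just below $S$ and the blocks $B_1,\dots,B_n$ just above $S$, so that the flow meets them in this order. We get a smooth conservative flow transverse to $\F$. The blocks contain finitely many closed orbits. By Subsection \ref{ss:blocks}, any other closed orbit passes just below the zone of $A_n$, and its successive positions there form a periodic orbit of $(f'\circ g^{-1})\circ g=f'$. Distinct closed orbits give distinct periodic orbits of $f'$, and there are finitely many of these.
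\end{proof}

We begin the proof of Proposition \ref{prop:key} by constructing two blocks whose passage maps differ by a Dehn twist.

\begin{lemma}\label{l:twistblocks}
Let $\gamma\subset S$ be an oriented simple closed curve. There are a $\sigma$-preserving Dehn twist $T$ about $\gamma$, equal to the identity near $\gamma$, and two smooth blocks $Z_0$, $Z_1$ such that:
\begin{itemize}
\item the stagnation set of each block is $\gamma\times\{0\}$, and it is a closed orbit oriented like $\gamma$;
\item $P_{Z_0}$ and $P_{Z_1}$ are diffeomorphisms of $S\setminus\gamma$ onto itself, and $P_{Z_1}=P_{Z_0}\circ T$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates $(r,\theta)\in[-1,1]\times\R/\Z$ near $\gamma=\{r=0\}$, with $\theta$ increasing along $\gamma$ and $\sigma$ a constant multiple of $dr\wedge d\theta$. Let $\lambda:[0,+\infty)\to[0,1]$ be smooth, non decreasing, flat at $0$, positive elsewhere and equal to $1$ on $[1/4,+\infty)$. Put
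$$\Psi(r,u)=r\,\lambda(r^2+u^2),\qquad \Xi=-\partial_u\Psi\,\partial_r+\partial_r\Psi\,\partial_u .$$
The planar field $\Xi$ is divergence free, preserves $\Psi$, equals $\partial_u$ outside the disk of radius $1/2$ and is flat at the origin. Moreover $\partial_r\Psi=\lambda+2r^2\lambda'$ is positive except at the origin. The orbit of $\Xi$ that comes from $u=-\infty$ at $r=0$ converges to the origin. The one that comes from $u=-\infty$ at $r=r_0\neq0$ keeps $r$ of constant sign and leaves to $u=+\infty$ at $r=r_0$.

Let $e(r,u)$ be smooth, with compact support in $(-1,1)\times\R$, and with $e(0,0)=1$. Then $\Xi+e\,\partial_\theta$, extended by $\partial_u$, is a block that satisfies the first assertion. Its passage map is defined off $\gamma$. It rotates the circle $r=r_0$ by the integral of $e$ along the corresponding orbit of $\Xi$. We choose one such function $e_0$ to define $Z_0$.

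Let $k:\R\to\R$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,+\infty)$. Let $\chi_0:\R\to\R$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. On the half plane $r>0$ put $\chi(r,u)=\chi_0(u/r)$ and
$$e_*=-k(\Psi)\,d\chi(\Xi),$$
and put $e_*=0$ for $r\leq0$. This function is supported in the triangle $|u|\leq r\leq 3/4$. On this triangle the derivatives of $\chi$ grow at most like powers of $1/r$, while $\Xi$ is flat at the origin. So $e_*$ is smooth and $e_*(0,0)=0$. Along the orbit $\Psi=r_0>0$ the function $\chi$ goes from $0$ to $1$, so the integral of $e_*$ is $-k(r_0)$.

Define $Z_1$ with the function $e_0+e_*$. Then $P_{Z_1}=P_{Z_0}\circ T$, where $T(r,\theta)=(r,\theta-k(r))$ for $0<r\leq1$ and $T$ is the identity elsewhere. As $k=1$ near $0$ and $\theta\in\R/\Z$, the map $T$ is the identity near $\gamma$. It is a smooth Dehn twist that preserves $\sigma$.
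\end{proof}

For a mapping class $g$, write
$$c_g=g^*b\in H^1(S,\Z).$$

\begin{lemma}\label{l:move}
If $g$ is realizable and $\gamma$ is a simple closed curve such that $a(\gamma)\,c_g(\gamma)<0$, then $gT_\gamma^n$ is realizable for every $n\in\Z$.
\end{lemma}

\begin{proof}
Orient $\gamma$ so that $a(\gamma)>0$, and represent $g$ by a realizable diffeomorphism. The blocks $Z_0$ and $Z_1$ of Lemma \ref{l:twistblocks} are $a$-positive. The blocks $g_*\overline Z_0$ and $g_*\overline Z_1$ are $b$-positive, because their closed orbit has class $-g(\gamma)$ and $b(g(\gamma))<0$.

Add $Z_1$ before the blocks that realize $g$, and $g_*\overline Z_0$ after them. The composition of the passage maps is then a restriction of
$$(g\circ P_{Z_0}^{-1}\circ g^{-1})\circ g\circ P_{Z_1},$$
hence of $g\circ T$. Exchanging $Z_0$ and $Z_1$ gives $g\circ T^{-1}$. Since $T$ fixes the class of $\gamma$, the hypothesis still holds for these new maps and we can iterate.
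\end{proof}

The sign condition in Lemma \ref{l:move} can be relaxed by a conjugation.

\begin{lemma}\label{l:conj}
Let $g$ be realizable and let $\delta$ be a simple closed curve with $c_g(\delta)\neq0$. Suppose that some $x\in H_1(S,\R)$ satisfies $\delta\cdot x=0$ and $a(x)\,c_g(x)<0$. Then $gT_\delta^k$ is realizable for every $k\in\Z$. Such a class $x$ exists if $a$, $c_g$ and $\delta^\vee$ are linearly independent.
\end{lemma}

\begin{proof}
Put $g'=gT_\delta^k$. As $\delta\cdot x=0$, we have $c_{g'}(x)=c_g(x)$. So the open cone
$$\{y\in H_1(S,\R):\ a(y)\,c_g(y)<0,\ \ a(y)\,c_{g'}(y)<0\}$$
is not empty. Since $\delta\neq0$ in homology, the cone contains the class of a simple closed curve $\gamma$ with $\gamma\cdot\delta\neq0$. For $n\in\Z$ put $\delta'=T_\gamma^n(\delta)$. We have
$$a(\delta')=a(\delta)\pm n(\gamma\cdot\delta)\,a(\gamma),$$
so we can choose $n$ such that $a(\delta')\,c_g(\delta)<0$. Now write
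$$g'=g\,T_\gamma^{-n}\,T_{\delta'}^k\,T_\gamma^{n}$$
and apply Lemma \ref{l:move} three times.
\begin{itemize}
\item The class $g_1=gT_\gamma^{-n}$ is realizable, because $a(\gamma)\,c_g(\gamma)<0$.
\item The class $g_2=g_1T_{\delta'}^k$ is realizable, because $c_{g_1}(\delta')=c_g(\delta)$.
\item The class $g'=g_2T_\gamma^n$ is realizable, because $c_{g_2}(\gamma)=c_{g'}(\gamma)$.
\end{itemize}
Finally, if $a$, $c_g$, $\delta^\vee$ are independent, then the restrictions of $a$ and $c_g$ to $\ker\delta^\vee$ are independent, which provides $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $[f]$ be the mapping class of $f$. By Subsection \ref{ss:twists} we can write
$$w:=\psi^{-1}[f]=T_{\delta_1}^{k_1}\cdots T_{\delta_m}^{k_m},$$
where each $\delta_i$ is non separating and $\delta_i^\vee$ is not proportional to $a$. Let $w_i$ be the product of the first $i$ factors, so that $w_0=1$ and $w_m=w$.

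For a simple closed curve $\gamma$ and an integer $N$, put $\gamma'=\psi^{-1}(\gamma)$ and
$$g=T_{\gamma'}^N\,w\,T_\gamma^{-N}.$$
Then $\psi g=T_\gamma^N[f]T_\gamma^{-N}$. This class is represented by a conjugate of $f$ under a $\sigma$-preserving diffeomorphism. So it is enough to find $\gamma$ and $N$ for which $g$ is realizable.

We impose the following conditions on the homology class of $\gamma$:
\begin{enumerate}
\item $b(\gamma')\neq0$, and $\gamma'^{\vee}$ is not in the span of $a$ and $b$;
\item for $1\leq i\leq m$, one has $w_{i-1}^{-1}(\gamma')\cdot\delta_i\neq0$, and the classes $a$, $\delta_i^\vee$, $w_{i-1}^{-1}(\gamma')^\vee$ are independent;
\item $(w^*b)(\gamma)\neq0$, and the classes $a$, $\gamma^\vee$, $(f_*\gamma)^\vee$ are independent.
\end{enumerate}
Each of them fails only on a proper algebraic cone of $H_1(S,\R)$. This is clear, the dimension being at least $4$, except for the independence in (3). For that one, write $a=(x^++x^-)^\vee$ with $f_*x^\pm=\pm x^\pm$. The eigenspaces have dimension $\geq2$, so we can choose non zero eigenvectors $y^\pm$ whose lines contain no non zero $x^\pm$. For $y=y^++y^-$, the plane spanned by $y$ and $f_*y$ is spanned by $y^+$ and $y^-$, and it does not contain $x^++x^-$. Thus we can fix a simple closed curve $\gamma$ that satisfies (1), (2) and (3).

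By (1), the restrictions of $a$ and $b$ to $\ker\gamma'^\vee$ are either independent, or opposite and non zero. So Lemma \ref{l:conj} applies to the identity and to $\gamma'$, and $T_{\gamma'}^N$ is realizable for every $N$. Put $g_i=T_{\gamma'}^Nw_i$. Then
$$c_{g_i}=w_i^*b\pm N\,b(\gamma')\,w_i^{-1}(\gamma')^\vee .$$
Take $N$ large. By (2), for every $i\in\{1,\dots,m\}$ we have $c_{g_{i-1}}(\delta_i)\neq0$ and the classes $a$, $c_{g_{i-1}}$, $\delta_i^\vee$ are independent. Lemma \ref{l:conj} shows successively that $g_1,\dots,g_m$ are realizable.

For the last step, note that $w^{-1}(\gamma')$ is homologous to $f_*^{-1}\gamma=f_*\gamma$. By (3), the classes $a$, $c_{g_m}$, $\gamma^\vee$ are independent for $N$ large. Moreover $c_{g_m}(\gamma)$ is an affine function of $N$ with non zero constant term, so it does not vanish for $N$ large. By Lemma \ref{l:conj}, $g=g_mT_\gamma^{-N}$ is realizable.
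\end{proof}

\section{Junctures that connect}\label{s:connect}

We turn to Proposition \ref{prop:connect}. Let $X$ be a vector field positively transverse to $\F$. If $\mu$ is an invariant probability measure and $c\in H^1(M,\R)$ is represented by a closed form $\eta$, the number $c(\mu)=\int\eta(X)\,d\mu$ depends only on $c$ and $\mu$. We use the theorem of Schwartzman \cite{Sch} (see also \cite{Fr}): \emph{if an integral class $c$ satisfies $c(\mu)>0$ for every invariant probability measure $\mu$, then $X$ is transverse to a fibration of $M$ over the circle.}

\begin{lemma}\label{l:section}
If the junctures connect, then $X$ has a connected cross-section.
\end{lemma}

\begin{proof}
The juncture classes agree along the compact leaves. By the Mayer--Vietoris sequence, there is a class $J\in H^1(M,\Z)$ whose restriction to each region $V$ is $j(V)$. Let $D\in H^1(M,\Z)$ be dual to the union of the compact leaves. Using thin collars, we represent $D$ by a closed form that is non negative on $X$, and positive on $X$ near the compact leaves. So $D(\mu)\geq0$ for every invariant probability measure $\mu$.

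Suppose that $D(\mu)=0$. The support of $\mu$ is then a compact subset of the union of the regions. On a region, $J$ is represented by the form $du+\alpha$ of Lemma \ref{l:coord}, which is positive on $X$. Hence $J(\mu)>0$.

The set of invariant probability measures is compact, so $ND+J$ is positive on all of them if the integer $N$ is large. Schwartzman's theorem gives a transverse fibration, and a component of a fiber is a cross-section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:connect}]
Suppose that $X$ is conservative and has finitely many closed orbits. Let $\Sigma$ be given by Lemma \ref{l:section} and let $S$ be a compact leaf. The group $\pi_1(M)$ contains $\pi_1(S)$ and so is not solvable. Therefore $\Sigma$ has genus $\geq2$. The return map to $\Sigma$ preserves an area form, so it has no wandering point, and it has finitely many periodic points. By Theorem \ref{th:LC}, one of its powers is isotopic to the identity. Thus $\pi_1(M)$ has a subgroup $\Gamma$ of finite index with a non trivial central element $z$.

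The group $\Gamma\cap\pi_1(S)$ has finite index in $\pi_1(S)$, so its center is trivial and $z\notin\pi_1(S)$. Conjugation by $z$ is therefore an automorphism of $\pi_1(S)$ that represents a non zero power of the monodromy of $\F$. It fixes every element of a subgroup of finite index. Roots being unique in $\pi_1(S)$, it is the identity. So the monodromy has finite order.
\end{proof}

\section{Foliations of depth two}\label{s:two}

We now prove Theorem \ref{th:two}. It relies on a block with no closed orbit, which we construct after explaining how it is used. The coordinates on $\T^2=\R^2/\Z^2$ are denoted $(\theta,x)$.

\begin{proposition}\label{prop:denjoy}
There are a surface $\Sigma$, equal to $\T^2$ minus an open disk, a smooth area form $\sigma$ on $\Sigma$ and a $[d\theta]$-positive block over $\Sigma$ that has no closed orbit and traps at least one point.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:two}]
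Let $X$ be a flow given by Proposition \ref{prop:notconnect}, $\omega$ its closed $2$-form and $O_1,\dots,O_n$ its closed orbits. (The flow constructed in Section \ref{s:notconnect} has $n\geq1$.) Choose distinct non compact leaves $L_1,\dots,L_n$ and points $p_i\in L_i\cap O_i$.

The leaf $L_i$ is an infinite cyclic cover of a closed surface of genus $\geq2$, so it has positive genus. Hence it contains a compact surface $\Sigma_i$ of genus one with one boundary component, having $p_i$ in its interior. By Moser's theorem, we can identify $\Sigma_i$ with $\Sigma$ in such a way that $\omega|_{\Sigma_i}$ is a constant multiple of $\sigma$ and $p_i$ is trapped by the block $Z$ of Proposition \ref{prop:denjoy}.

The region that contains $L_i$ fibers over the circle. Let $y$ be a local coordinate on the base, vanishing at $L_i$ and increasing along $X$. For $\varepsilon$ small, the flow $X$ defines a box $\Sigma\times[-\varepsilon,\varepsilon]$ in which the orbits are vertical, the leaves are the level sets of $y$, and $\omega$ is a constant multiple of $\sigma$. We take $\varepsilon$ so small that no leaf meets two of these boxes.

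Let $\beta$ be a closed form with compact support in $\mathrm{int}(\Sigma)$, cohomologous to $d\theta$. Let $\kappa:[-\varepsilon,\varepsilon]\to\R$ be smooth, flat at $\pm\varepsilon$, positive on $(-\varepsilon,0)$ and negative on $(0,\varepsilon)$. In each box, replace $\F$ with the foliation
$$dy+\kappa(y)\beta=0 .$$
We obtain a smooth foliation $\F'$ transverse to $X$, which tends to $\F$ when $\kappa$ tends to $0$. The leaves $y=0$ and $y=\pm\varepsilon$ are unchanged. The periods of $\beta$ are the integers, so a leaf of $\F'$ that lies between two consecutive ones spirals onto both and has depth two. All the other leaves are leaves of $\F$. So $\F'$ has depth two.

On each half of a box, let $u$ be a primitive of $dy/|\kappa(y)|$. It identifies the half box, without its top and bottom, with $\Sigma\times\R$. The foliation $\F'$ is given by $du+\beta=0$ in the lower half and by $du-\beta=0$ in the upper half. So we can insert $Z$ in the lower half and $\overline Z$ in the upper half. Doing this in every box, we obtain a conservative $C^1$ flow transverse to $\F'$.

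Suppose that it has a closed orbit $O$. The blocks have none, so $O$ crosses from bottom to top each box that it meets. As $P_{\overline Z}\circ P_Z$ is a restriction of the identity, $O$ enters and leaves the box over the same point of $\Sigma$. Therefore $O$ coincides outside the boxes with a closed orbit $O_i$ of $X$. In particular it enters the $i$-th box over $p_i$. This is impossible, because $p_i$ is trapped.
\end{proof}

The rest of the section proves Proposition \ref{prop:denjoy}. The letters $c$ and $C$ stand for positive constants whose values may change from line to line.

\begin{lemma}\label{l:circle}
There are an orientation preserving $C^1$ diffeomorphism $\varphi$ of $\R/\Z$ with no periodic point, an invariant Cantor set $\Lambda_0$ and a $C^1$ function $G_0\geq0$ with zero set $\Lambda_0$, such that:
\begin{enumerate}
\item $(\varphi'-1)^2\leq CG_0$ and $cG_0\leq G_0\circ\varphi\leq CG_0$;
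\item $\int_I G_0\geq c\,|I|^3$ for every interval $I$ of length $|I|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho=(\sqrt5-1)/2$. Let $\ell_n$, $n\in\Z$, be proportional to $(|n|+10)^{-3/2}$ with $\sum\ell_n=1$. Following Denjoy, place in the circle disjoint open intervals $I_n$ of length $\ell_n$, the \emph{gaps}, in the same cyclic order as the points $n\varrho$. Their complement $\Lambda_0$ is a Cantor set of measure zero. The numbers $d_n=\ell_{n+1}/\ell_n-1$ satisfy $|d_n|<1/5$ and
$$\frac{c}{|n|+10}\leq|d_n|\leq \frac{C}{|n|+10}.$$
Let $t\in(0,1)$ be the affine coordinate on $I_n$. Put
$$\varphi'=1+6d_n\,t(1-t),\qquad G_0=d_n^2\,t^2(1-t)^2\qquad\text{on } I_n,$$
and $\varphi'=1$, $G_0=0$ on $\Lambda_0$. The function $\varphi'$ is continuous and positive, and its integral over $I_n$ is $\ell_{n+1}$. So it is the derivative of a $C^1$ diffeomorphism $\varphi$ that sends each $I_n$ onto $I_{n+1}$ and has rotation number $\varrho$. The function $G_0$ is $C^1$ because $d_n^2/\ell_n\to0$. We have $(\varphi'-1)^2=36\,G_0$. The derivative of $\varphi$ and the ratios $|d_{n+1}/d_n|$ are bounded away from $0$ and $\infty$, which gives the rest of (1).

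Since $|d_n|\geq c\ell_n$, we have $G_0(x)\geq c\,\mathrm{dist}(x,\Lambda_0)^2$. So (2) will follow if every interval $I$ contains a subinterval of length $\geq c|I|$ that lies in a gap. Remove from $I$ the parts of the gaps that contain its ends, and call $I'$ what remains. If $|I'|\leq|I|/3$, one of the removed parts is suitable.

Otherwise let $N$ be the least value of $|n|$ among the gaps $I_n\subset I'$. Collapsing the gaps sends $I'$ onto an arc whose interior contains no point $m\varrho$ with $|m|<N$. As $\varrho$ has bounded partial quotients, this arc has length at most $C/(N+1)$. For the same reason $\mathrm{dist}(m\varrho,\Z)\geq c/|m|$ for $m\neq0$. Hence the indices of two gaps contained in $I'$ differ by at least $c(N+1)$, and
$$|I'|=\sum_{I_n\subset I'}\ell_n\leq C\sum_{i\geq0}\bigl(N+10+ic(N+1)\bigr)^{-3/2}\leq C\ell_N .$$
So $I'$ contains a gap of length $\geq c|I|$.
\end{proof}

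\begin{proof}[Proof of Proposition \ref{prop:denjoy}]
We first suspend $\varphi$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Working with a lift of $\varphi$, put $\varphi_\theta=(1-\chi(\theta))\,\mathrm{Id}+\chi(\theta)\varphi$. Define two $C^1$ functions on $\T^2$ by
\begin{align*}
Y(\theta,\varphi_\theta(x))&=\chi'(\theta)\,(\varphi(x)-x),\\
G(\theta,\varphi_\theta(x))&=(1-\chi(\theta))\,G_0(x)+\chi(\theta)\,G_0(\varphi(x)).
\end{align*}
The vector field $\partial_\theta+Y\partial_x$ has return map $\varphi$, so it has no closed orbit. The zero set $\Lambda$ of $G$ is the union of the orbits through $\{0\}\times\Lambda_0$. The maps $\varphi_\theta$ are uniformly bi-Lipschitz, so Lemma \ref{l:circle} gives
\begin{equation}\label{eq:G}
(\partial_xY)^2\leq CG,\qquad \int_IG(\theta,x)\,dx\geq c\,|I|^3 ,
\end{equation}
for every $\theta$ and every interval $I$ of length $\leq1$. Choose a closed disk $D\subset\T^2\setminus\Lambda$ on which $Y=0$. Modifying $G$ on a compact subset of $\T^2\setminus\Lambda$, we may suppose that $G$ is a positive constant on $D$. The zero set of $G$ is unchanged and \eqref{eq:G} still holds.

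Next we add a vertical variable $z\in[-1/2,1/2]$. To shorten the formulas we omit the argument $\theta$. For a constant $K>0$, put
\begin{align*}
h&=\partial_\theta+\Bigl(\frac{Y(x+z)+Y(x-z)}2-K\int_{-1}^1s\,G(x+sz)\,ds\Bigr)\partial_x,\\
v&=K\,\overline G-\frac{Y(x+z)-Y(x-z)}2,\qquad\text{where}\quad\overline G=\int_{-1}^1G(x+sz)\,ds .
\end{align*}
The field $h+v\,\partial_z$ is $C^1$, and differentiating under the integral sign shows that it preserves $d\theta\wedge dx\wedge dz$. By \eqref{eq:G} we have $\overline G\geq cz^2$, and then, by the Cauchy--Schwarz inequality,
$$\Bigl|\frac{Y(x+z)-Y(x-z)}2\Bigr|\leq\frac{|z|}2\int_{-1}^1|\partial_xY(x+sz)|\,ds\leq C\,|z|\,\overline G^{\,1/2}\leq C\,\overline G .$$
Fix $K$ so large that $v\geq\overline G$. Then $v\geq0$, and $v$ vanishes exactly on $\Lambda\times\{0\}$, where $h=\partial_\theta+Y\partial_x$.

It remains to make the field vertical over a disk and near the two ends. Choose closed disks $D_1$, $D_2$, $D_3$, with $D_1\subset\mathrm{int}(D)$ and $D_{i+1}\subset\mathrm{int}(D_i)$. If $z_0>0$ is small, then on $D_1\times[-z_0,z_0]$ we have $h=\partial_\theta$ and $v$ is a positive constant $v_*$. Subtract from $h$ a smooth divergence free vector field of $\T^2$ that is supported in $D_1$ and equals $\partial_\theta$ on $D_2$. Now $h=0$ over $D_2$.

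Let $\zeta:\R\to[-z_0,z_0]$ be smooth and non decreasing, with $\zeta(u)=u$ near $0$ and $\zeta(u)=\pm z_0$ for $\pm u\geq1$. The vector field
$$\zeta'(u)\,h(\cdot,\zeta(u))+v(\cdot,\zeta(u))\,\partial_u$$
on $\T^2\times\R$ is divergence free. For $\pm u\geq1$ it equals $v_\pm\partial_u$, where $v_+$ and $v_-$ are positive $C^1$ functions on $\T^2$. They equal $v_*$ on $D_2$, and they have the same integral by the divergence theorem. Choose a smooth positive function $v_\infty$ with this same integral, equal to $v_*$ on $D_2$.

Put $\Sigma=\T^2\setminus\mathrm{int}(D_3)$. The functions $v_\pm-v_\infty$ have integral zero and compact support in $\mathrm{int}(\Sigma)$. So they are the divergences of $C^1$ vector fields $k_\pm$ with compact support in $\mathrm{int}(\Sigma)$. (The usual proof, by a partition of unity and integration in rectangles, preserves the class $C^1$.) Let $\nu:\R\to[0,1]$ be smooth, even, equal to $0$ on $[-2,2]$ and to $1$ outside $[-3,3]$. For $\pm u\geq1$, replace our field with
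$$\nu'(u)\,k_\pm+\bigl((1-\nu(u))\,v_\pm+\nu(u)\,v_\infty\bigr)\,\partial_u .$$
This is divergence free and has positive vertical component. Finally, divide the whole field by $v_\infty$ and put $\sigma=v_\infty\,d\theta\wedge dx$. The result is a block $Z$ over $(\Sigma,\sigma)$.

Its stagnation set is $\Lambda\times\{0\}$, where $Z$ is a positive multiple of $\partial_\theta+Y\partial_x$. So $Z$ is $[d\theta]$-positive and has no closed orbit. Suppose that no point is trapped. Since $\Sigma$ is compact, the orbits that come from $u=-\infty$ then cross $\Sigma\times[-3,3]$ in bounded time. Their union is open and closed in $\Sigma\times\R$, so it is the whole space. This contradicts the invariance of the compact set $\Lambda\times\{0\}$.
\end{proof}

\end{document}
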